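# The finite-dimensional irreducible representations of an arbitrary Lie superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite-dimensional simple module of every complex Lie superalgebra is induced from a product of factors of three kinds: spinor, cubic Dirac, and almost simple. We express its character, for every highest weight, as a product of binomials and characters of quasisimple Lie superalgebras. As an application we treat equivariant map superalgebras with arbitrary target and arbitrary finite group action.

## 1. Introduction

We work over $\mathbb C$ and write $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ for the parity decomposition. Subalgebras, ideals and modules are graded. Modules are finite-dimensional and are identified with their parity shifts. *Quasisimple* means a central extension of a finite-dimensional simple Lie superalgebra.

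The theorems of Lie and Levi reduce the simple modules of any Lie algebra to those of simple Lie algebras. Both theorems fail for Lie superalgebras. This paper proves a replacement.

### Known results

- Kac [K] classified the simple modules of simple and of solvable Lie superalgebras. The solvable case was corrected by Sergeev [Se]. Cheng [C] treated the algebras $\Lambda(n)\otimes\mathfrak s$ and a class of semisimple ones.
- Quasisimple characters have been computed family by family. See [S1, Br, GS, G, M, B+] and, for the nonstandard central extensions, [Sha, MM, S2].
- For arbitrary finite-dimensional $\mathfrak g$, Penkov and Serganova [PS] developed highest weight theory, gave a finite-dimensionality criterion, and conjectured a character formula for *generic* weights. Penkov [P] proved it for *strongly generic* weights. To my knowledge this is the best general result on characters.
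- Shchepochkina [Sh] studied the maximal subalgebras containing a given irreducible linear Lie superalgebra.
- Simple modules of equivariant map superalgebras with simple or queer target were classified for abelian groups acting *freely* [Sa, CMS, CM1]. Calixto and Macedo [CM2] computed the characters for untwisted basic targets of type I; see also [CW]. For Lie algebras, arbitrary finite group actions are treated in [NSS].

### New results

Call a subalgebra $\mathfrak p\subset\mathfrak g$ *full* if it contains $\mathfrak g_0$. For an odd space $U$ with a nondegenerate symmetric form, let $\mathrm{Cl}(U)$ be its Clifford superalgebra, with relations $uv+vu=(u,v)$. Let $S(U)$ be its simple module. We embed $\mathfrak{so}(U)$ in $\mathrm{Cl}(U)$ as usual.

An *elementary pair* is a finite-dimensional simple associative superalgebra $R$ with a Lie subalgebra $\mathfrak a\ni1$ of one of the following kinds.

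**(I) Spinor.** $R=\mathrm{Cl}(U)$ and $\mathfrak a=\mathbb C\oplus\mathfrak l\oplus U$, where $U\ne0$ and $\mathfrak l\subset\mathfrak{so}(U)$ acts irreducibly on $U$.

**(II) Dirac.** Let $\mathfrak s$ be a simple Lie algebra with a nonzero invariant form and orthonormal basis $e_i$. Let $(\pi,L)$ be a simple $\mathfrak s$-module. Put $R=\mathrm{End}(L)\otimes\mathrm{Cl}(\mathfrak s)$, with odd generators $\psi(x)$ for $x\in\mathfrak s$, and
$$\gamma(x)=\tfrac12\sum_i\psi([x,e_i])\psi(e_i),\qquad \mathcal D=\sum_i\bigl(\pi(e_i)+\tfrac13\gamma(e_i)\bigr)\psi(e_i).$$
Embed $\mathfrak s$ by $\pi+\gamma$ and set $\mathfrak a=\mathbb C\oplus\mathfrak s\oplus\psi(\mathfrak s)\oplus\mathbb C\mathcal D$. Here $\mathcal D$ is the cubic Dirac operator [KT, Ko]. It satisfies $[\mathcal D,\psi(x)]=x$, $[\mathcal D,x]=0$ and $\mathcal D^2\in\mathbb C$.

**(III) Almost simple.** $\mathfrak s\subset\mathfrak a/\mathbb C\subset\mathrm{Der}\,\mathfrak s$ for a simple Lie superalgebra $\mathfrak s$, and the preimage of $\mathfrak s$ generates $R$.

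**Theorem A.** *Let $\mathfrak g$ be any Lie superalgebra, possibly infinite-dimensional, and let $V$ be a simple module. There are a full subalgebra $\mathfrak p$ and elementary pairs $(R_i,\mathfrak a_i)$, $1\le i\le r$, such that*
$$V\cong\mathrm{Ind}_{\mathfrak p}^{\mathfrak g}W .$$
*Here $W$ is the simple module of $R_1\otimes\dots\otimes R_r$, and $\mathfrak p$ acts through $\mathbb C+\mathfrak a_1+\dots+\mathfrak a_r$, mapping onto each $\mathfrak a_i/\mathbb C$.*

**Theorem B** (§5) is the effective version. For any finite-dimensional $\mathfrak g$ and any weight $\lambda$, it gives an explicit recursion with at most $\dim\mathfrak g$ steps, which uses only $\lambda$ and the structure of $\mathfrak g$. The recursion reduces finite-dimensionality to the quasisimple case and yields
$$\mathrm{ch}\,L(\lambda)=d(\lambda)\,e^\lambda\prod_{\alpha>0}(1+e^{-\alpha})^{m_\alpha}\prod_iX_i. \tag{1}$$
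Here $d(\lambda)$ is an explicit power of $2$, and the $X_i$ are normalized characters of simple modules of quasisimple superalgebras. There is no genericity hypothesis. The quasisimple characters are the input to (1); our proofs do not use their values.

**Theorem C** (§6) applies this to all equivariant map superalgebras. It includes a closed formula for twisted current superalgebras, where the action is not free. The character formula of [CM2] is a special case.

Lemma 2.1 adapts Blattner's irreducibility criterion [Bl]. The overall strategy is that of Clifford theory for finite linear groups. The half-trace twist in §5 appears in [Se].

## 2. Tools

We quote four results. Associative subalgebras are always unital.

**(S)** [W] The finite-dimensional simple associative superalgebras are $\mathrm{End}(\mathbb C^{a|b})$ and $\mathrm{End}(\mathbb C^a)\otimes\mathrm{Cl}(\mathbb C)$. The algebra generated by a Lie superalgebra on a simple module is simple, and tensor products of simple superalgebras are simple.

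A simple $R$ has one simple module, and all its modules are semisimple. Its supercentre is $\mathbb C$ and its superderivations are inner. The sub-bimodules of $\mathbb C^d\otimes R$ are the spaces $E\otimes R$. If $B\subset R$ is also simple, then $R=B\otimes B'$, where the supercentralizer $B'$ is simple.

**(E)** (Engel's theorem; see [K].) A linear Lie superalgebra whose even elements are nilpotent acts nilpotently. So an ideal whose even elements act nilpotently on a simple module acts by zero.

**(B)** (Block's theorem for superalgebras; [K, §5.1], [C].) A nonabelian minimal ideal of a finite-dimensional Lie superalgebra is isomorphic to $\Lambda(n)\otimes\mathfrak s$. Here $\mathfrak s$ is simple and $\Lambda(n)$ is the Grassmann algebra on $\xi_1,\dots,\xi_n$, with $n\ge0$.

**(D)** [K, §5.1] The only finite-dimensional simple Lie superalgebras with odd outer derivations are $\mathfrak{psq}(n)$, whose outer derivation algebra is $\mathbb C^{0|1}$, and $H(n)$ with $n\ge5$ odd. For the latter,
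$$\mathfrak s=\bigoplus_{j=-1}^{n-3}\mathfrak s(j),\qquad \mathfrak s(j)\cong\Lambda^{j+2}\mathbb C^n,\qquad \mathfrak s(0)=\mathfrak{so}_n,\qquad \mathrm{Der}\,\mathfrak s=\mathfrak s\oplus\mathbb CE\oplus\mathbb CD,$$
where $E$ is the grading derivation and $D$ is odd of degree $n-2$.

**Lemma 2.1.** *Let $V$ be a simple $\mathfrak g$-module, and let $B\subset\mathrm{End}\,V$ be an associative subalgebra with $[\mathfrak g,B]\subset B$. Let $J$ be its radical, and put*
$$\mathfrak p=\{x\in\mathfrak g:[x,J]\subset J\},\qquad W=\{v\in V:Jv=0\}.$$
*Then $B/J$ is simple, $\mathfrak p$ is full, $W$ is a simple $\mathfrak p$-module, and $V\cong\mathrm{Ind}_{\mathfrak p}^{\mathfrak g}W$. In particular, $\mathfrak p=\mathfrak g$ if and only if $J=0$.*

*Proof.* First take $J$ to be the annihilator of a simple $B$-submodule of $V$, and define $\mathfrak p$ and $W$ from it. Then $B/J$ is simple and $W\neq0$. Since $B$ has finitely many maximal ideals, the automorphisms $\exp(t\,\mathrm{ad}\,x)$, $x\in\mathfrak g_0$, fix $J$. So $\mathfrak p$ is full. Choose odd $x_1,\dots,x_d$ giving a basis of $\mathfrak g/\mathfrak p$.

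By the Leibniz rule, the image of
$$J\to(B/J)^d,\qquad j\mapsto([x_i,j])_i,$$
is a sub-bimodule, hence of the form $E\otimes B/J$. If $E\ne\mathbb C^d$, some nonzero combination of the $x_i$ would normalize $J$. So the map is onto, and there are odd $j_l\in J$ with $[x_i,j_l]\equiv\delta_{il}\pmod J$.

Let $V^k$ be spanned by the vectors $x_{i_1}\cdots x_{i_m}w$ with $m\le k$ and $w\in W$. Induction on $k$ gives $BV^k\subset V^k$, $JV^k\subset V^{k-1}$, and
$$j_l\,x_{i_1}\cdots x_{i_k}w\equiv\sum_a(-1)^{a-1}\delta_{l,i_a}\,x_{i_1}\cdots\widehat{x_{i_a}}\cdots x_{i_k}w\pmod{V^{k-2}}.$$
Suppose $\sum_Ix_Iw_I=0$, summed over increasing multi-indices, and let $I$ have maximal size with $w_I\ne0$. Applying $\prod_{l\in I}j_l$ gives $w_I=0$, a contradiction. By PBW, $\mathrm{Ind}_{\mathfrak p}^{\mathfrak g}W\to V$ is injective, hence bijective.

Exactness of induction shows that $W$ is simple. Finally $J^{d+1}V=0$, so $J$ is the radical. ∎

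In particular, the restriction of $V$ to an ideal has only one composition factor up to isomorphism.

## 3. Minimal ideals

Let $\mathfrak g\subset\mathrm{End}\,V$ act irreducibly. Its centre is $\mathfrak z=\mathfrak g\cap\mathbb C$. Using the ordinary trace, put
$$\theta(x)=\mathrm{tr}(x)/\dim V.$$
Then $\theta$ vanishes on $\mathfrak g_1$ and on $[\mathfrak g_0,\mathfrak g_0]$. Hence $\beta(x,y)=\theta([x,y])$ is a $\mathfrak g_0$-invariant symmetric form on $\mathfrak g_1$.

The generalized eigenspaces of an ad-nilpotent even element are submodules. Therefore
$$y\in\mathfrak g_0\text{ ad-nilpotent}\ \Longrightarrow\ y-\theta(y)\text{ is nilpotent on }V. \tag{2}$$

**Proposition 3.1.** *Let $\mathfrak k/\mathfrak z$ be a minimal ideal of $\mathfrak g/\mathfrak z$. Let $B$ be the algebra generated by $\mathfrak k$, with radical $J$. One of the following holds.*

*(a) $\mathfrak k$ is abelian, $J\ne0$, and $V$ is induced from $\mathfrak g_0\oplus\mathfrak k_1^\perp$.*

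*(b) $\mathfrak k=\mathbb C\oplus U$ and $B=\mathrm{Cl}(U)$, where $U=\mathfrak k_1$ is a simple $\mathfrak g_0$-module.*

*(c) $\mathfrak k/\mathfrak z\cong\Lambda(n)\otimes\mathfrak s$ with $n\ge1$, $J\neq0$, and $V$ is induced from the normalizer of $\mathrm{rad}\,\mathfrak k$.*

*(d) $B=\mathrm{End}(L)\otimes\mathrm{Cl}(\mathfrak s)$ and $\mathfrak k=\mathbb C\oplus\mathfrak s\oplus\psi(\mathfrak s)$, as in (II). The algebra $\mathfrak g$ induces the same derivations of $\mathfrak k$ as $\mathfrak k\oplus\mathbb C\mathcal D$ does. In particular $[\mathfrak g_0,\mathfrak g_1]\ne\mathfrak g_1$.*

*(e) $\mathfrak k/\mathfrak z$ is simple.*

*Proof.* Suppose $\mathfrak k$ is abelian. By (2), $J$ is generated by the elements $y-\theta(y)$, $y\in\mathfrak k$. It is nonzero because $\mathfrak k\ne\mathfrak z$. An element $x$ normalizes it exactly when $\theta([x,\mathfrak k])=0$. Lemma 2.1 gives (a).

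Suppose $\mathfrak k/\mathfrak z$ is abelian but $\mathfrak k$ is not. Then $\mathfrak z=\mathbb C$, and by minimality this is the centre of $\mathfrak k$. We have $[\mathfrak k_0,\mathfrak k_0]\subset\mathbb C\cap\ker\theta=0$, and $[\mathfrak k_0,\mathfrak k_1]=0$ by parity. So $\mathfrak k_0=\mathbb C$ and $\beta$ is nondegenerate on $\mathfrak k_1$. Minimality gives (b).

By (B), it remains to treat $\mathfrak K:=\mathfrak k/\mathfrak z=\Lambda\otimes\mathfrak s$, where $\Lambda=\Lambda(n)$ and $n\ge1$. Let $\mathfrak m$ be the maximal ideal of $\Lambda$. Then $\mathfrak n=\mathrm{rad}\,\mathfrak k$ is the preimage of $\mathfrak m\otimes\mathfrak s$, and it is nilpotent. Identify $\mathfrak k_1$ with $\mathfrak K_1$.

*Step 1: $\beta(\mathfrak k_1,\mathfrak n_1)=0$ unless $\mathfrak s_1=0$ and $n=1$.*

Fix an odd $\xi\in\Lambda$. For $x,y,w\in\mathfrak K_1$ put
$$T(x,y,w)=\beta(x,[\xi w,y])=\beta(x,\xi[w,y]).$$
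Since $\xi w$ is even, invariance of $\beta$ makes $T$ skew in $x,y$. It is also symmetric in $y,w$. A trilinear form with these two symmetries vanishes, so
$$\beta\bigl(\mathfrak K_1,\ \Lambda_1[\mathfrak K_1,\mathfrak K_1]\bigr)=0. \tag{3}$$
If $\mathfrak s_1\ne0$, simplicity gives $[\mathfrak s_1,\mathfrak s_1]=\mathfrak s_0$ and $[\mathfrak s_0,\mathfrak s_1]=\mathfrak s_1$. Then $[\mathfrak K_1,\mathfrak K_1]=\mathfrak K_0$ and $\Lambda_1\mathfrak K_0=\mathfrak n_1$, so (3) is the claim.

Now let $\mathfrak s$ be a Lie algebra. By (3), $\Lambda_1^3\otimes\mathfrak s$ is orthogonal to $\mathfrak k_1$. Lift $\mathfrak s$ to a subalgebra of $\mathfrak k_0$, and let $\mathfrak c$ be its centralizer in $\mathfrak g$. Complete reducibility gives $\mathfrak g=\mathfrak k+\mathfrak c$ and $\mathfrak k=\mathfrak z\oplus[\mathfrak s,\mathfrak k]$. By Schur's lemma, $\mathfrak c$ acts on $\mathfrak K$ through superderivations of $\Lambda$. By minimality it preserves no proper nonzero ideal of $\Lambda$.

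Let $\mathfrak c^+$ be the stabilizer of $\mathfrak m$, a full subalgebra of $\mathfrak c$, and let $d$ be its codimension. The ideal $\{a:U(\mathfrak c)a\subset\mathfrak m\}$ is proper and $\mathfrak c$-stable, hence zero. By PBW it is cut out by $2^d$ linear conditions, so $d\ge n$. Thus the injection
$$\mathfrak c/\mathfrak c^+\to\mathbb C^n,\qquad D\mapsto(D\xi_l\bmod\mathfrak m)_l,$$
is onto. Choose odd $D_i\in\mathfrak c$ with $D_i\xi_l\equiv\delta_{il}\pmod{\mathfrak m}$.

We have $[D_i,\mathfrak k]\subset[\mathfrak s,\mathfrak k]\subset\ker\theta$. So for $u\in\mathfrak k_0$ and $v\in\mathfrak k_1$,
$$0=\theta([D_i,[u,v]])=\beta([D_i,u],v)+\theta([u,[D_i,v]])=\beta([D_i,u],v).$$
If $i\ne j$, then $D_i(\xi_i\xi_j)\equiv\xi_j\pmod{\Lambda_1^3}$. Hence for $n\ge2$ every $\xi_j\otimes\mathfrak s$ is orthogonal to $\mathfrak k_1$. This proves Step 1.

*Step 2: if $\beta(\mathfrak k_1,\mathfrak n_1)=0$, then (c) holds.*

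Here $\theta([\mathfrak k,\mathfrak n])=0$, and even elements of $\mathfrak n$ are ad-nilpotent on $\mathfrak g$. By (2) and (E), $[\mathfrak k,\mathfrak n]$ kills the simple $B$-module. By (S), $\mathfrak n\subset\mathbb C+J$.

We cannot have $\mathfrak k\subset\mathbb C+J$, since then the nonzero ideal $[\mathfrak k,\mathfrak k]$ of $\mathfrak g$ would act nilpotently. As $\mathfrak n$ is a maximal ideal of $\mathfrak k$, it follows that $\mathfrak n=\mathfrak k\cap(\mathbb C+J)$. So $J\ne0$, and the normalizer of $J$ normalizes $\mathfrak n$. Lemma 2.1 and induction in stages give (c).

*Step 3: otherwise (d) holds.*

Now $\mathfrak s$ is even, $n=1$, and $\mathfrak k=\mathbb C\oplus\mathfrak s\oplus\psi(\mathfrak s)$, where $[\psi(x),\psi(y)]$ is a nonzero invariant form. So $B\supset\mathrm{Cl}(\mathfrak s)$. The map $\pi(x)=x-\gamma(x)$ is a representation of $\mathfrak s$ commuting with $\mathrm{Cl}(\mathfrak s)$. By Weyl's theorem $B$ is semisimple, and by Lemma 2.1 it is simple. Hence $B=\mathrm{End}(L)\otimes\mathrm{Cl}(\mathfrak s)$ with $L$ simple.

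An even element of $\mathfrak c$ acts on $\psi(\mathfrak s)$ by a scalar and preserves the form, so it centralizes $\mathfrak k$. An odd $D\in\mathfrak c$ satisfies $[D,\psi(x)]=c(D)x$ for a scalar $c(D)$, so it acts as $c(D)\mathcal D$. Some $c(D)$ is nonzero, because $\mathfrak n$ is not an ideal of $\mathfrak g$. Thus the image of $\mathfrak g$ in $\mathrm{Der}\,\mathfrak k/\mathrm{ad}\,\mathfrak k$ is $\mathbb C^{0|1}$, which gives the last assertion. ∎

## 4. Proof of Theorem A

Write $V=\mathrm{Ind}_{\mathfrak p}^{\mathfrak g}W$ with $\mathfrak p$ full and $\dim W$ minimal. Then $W$ is simple. Let $R$ be the algebra generated by $\mathfrak p$ on $W$. By Lemma 2.1 and minimality, every $\mathfrak p$-stable subalgebra of $R$ is simple.

If $R\neq\mathbb C$, choose $R_1$ minimal among the stable subalgebras other than $\mathbb C$. Then $R=R_1\otimes R_1'$, and $R_1'$ is stable. Continuing, we get $R=R_1\otimes\dots\otimes R_r$ with each $R_i$ minimal.

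Let $\mathfrak a_i$ consist of the elements of $R_i$ that induce the same derivation of $R_i$ as some element of $\mathfrak p$. By (S), $\mathfrak p$ maps onto $\mathfrak a_i/\mathbb C$ and acts through $\mathbb C+\sum\mathfrak a_i$. Hence $\mathfrak a_i$ generates $R_i$.

Choose a minimal ideal $\mathfrak k/\mathbb C$ of $\mathfrak a_i/\mathbb C$. The algebra generated by $\mathfrak k$ is stable, so it equals $R_i$. Consequently the centralizer of $\mathfrak k$ in $R_i$ is $\mathbb C$. Apply Proposition 3.1 to $\mathfrak a_i$ acting on the simple $R_i$-module. Cases (a) and (c) are excluded because $J=0$.

- In case (b), the normalizer of $\mathfrak k$ in $R_i$ is $\mathbb C\oplus\mathfrak{so}(U)\oplus U$. This gives (I).
- Case (d) gives (II).
- In case (e), suppose $[x,\mathfrak k]\subset\mathbb C$. Then $x$ centralizes $[\mathfrak k,\mathfrak k]+\mathbb C=\mathfrak k$, so $x\in\mathbb C$. This gives (III). ∎

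**Corollary 4.1.** *If $\mathrm{sdim}\,V\ne0$, then $\mathfrak p=\mathfrak g$, all factors have type (III), and every solvable ideal of $\mathfrak g$ acts by scalars.*

*Proof.* A module has superdimension zero if it is induced from a proper full subalgebra or admits an odd invertible operator. This proves the first two claims. A solvable ideal then has zero image in every $\mathfrak a_i/\mathbb C$. ∎

**Example 4.2 (type (II) is needed).** Take $\mathfrak s=\mathfrak{sl}_3$ and $L=\mathbb C^3$, so that $\dim V=48$ and $\dim R=9\cdot2^8$. A full subalgebra of $\mathfrak a$ either contains $\psi(\mathfrak s)$ and acts irreducibly, or has codimension at least $8$. So $V$ is not properly induced.

The nonzero quotients of $\mathfrak a/\mathbb C$ are itself and $\mathbb C^{0|1}$. Thus in any factorization of $R$ as above, each factor is either $\mathrm{Cl}(\mathbb C)$ or of type (II) for $\mathfrak{sl}_3$, and the latter occurs. Counting powers of $2$ gives $r=1$.

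So $\mathfrak a$ normalizes no subalgebra of $\mathrm{End}\,V$ other than $\mathbb C$ and $\mathrm{End}\,V$. Since $48$ is not a power of $2$, it lies in none of the four classes in the Main Theorem of [Sh]. The Dirac family must be added to that list.

## 5. Highest weights and characters

### 5.1. Notation

Let $\mathfrak g$ be finite-dimensional and let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak g_0$. Fix a total order on the additive group $\mathfrak h^*$. Superscripts denote generalized weight spaces, so $\mathfrak g=\mathfrak g^-\oplus\mathfrak g^0\oplus\mathfrak g^+$. Extend each $\lambda\in\mathfrak h^*$ by zero on $\mathfrak g^\pm$ and on $\mathfrak g_1$.

Let $P(\mathfrak g)$ be the set of largest weights of nonzero modules, or equivalently of simple modules. It is contained in $P(\mathfrak g_0)$, which is classically known.

If $V$ is simple with largest weight $\lambda$, then $V^\lambda$ is a simple module over the nilpotent algebra $\mathfrak g^0$. It determines $V$ by the usual Verma module argument [PS]. By [Se], $V^\lambda$ is determined by $\lambda$ and has dimension
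$$d(\lambda)=2^{\lceil r/2\rceil},\qquad r=\text{rank of }\lambda([\cdot,\cdot])\text{ on }\mathfrak g_1^0.$$
We write $V=L_{\mathfrak g}(\lambda)$ and define the normalized character
$$X_{\mathfrak g}(\lambda)=d(\lambda)^{-1}e^{-\lambda}\,\mathrm{ch}\,L_{\mathfrak g}(\lambda).$$

**Lemma 5.1.** *An ideal $\mathfrak i$ kills $V=L_{\mathfrak g}(\lambda)$ if and only if $\lambda(\mathfrak i)=0$.*

*Proof.* Necessity is clear. Since $V=U(\mathfrak g^-)V^\lambda$, the submodule $\mathfrak iV=U(\mathfrak g^-)\mathfrak iV^\lambda$ has $\lambda$-weight space $\mathfrak i^0V^\lambda$. If $\lambda(\mathfrak i)=0$, this is a proper subspace of $V^\lambda$ by (E). So $\mathfrak iV=0$. ∎

For an $\mathfrak h$-module $U$, with $|\alpha|=\max(\alpha,-\alpha)$, put
$$\Phi(U)=\prod_{\alpha\ne0}(1+e^{-|\alpha|})^{\dim U^\alpha},\qquad \Psi(U)=\prod_{\alpha>0}(1+e^{-\alpha})^{\dim U^\alpha}.$$
The *barycentre* of a nonzero sum $F=\sum c_\mu e^\mu$ with $c_\mu\ge0$ is $b(F)=\sum c_\mu\mu/\sum c_\mu$. It is additive on products. Put $F^\circ=e^{-b(F)}F$. If $U$ has an invariant nondegenerate symmetric form, the usual spinor character is
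$$\mathrm{ch}\,S(U)=2^{\lceil\dim U^0/2\rceil}\,\Psi(U)^\circ. \tag{4}$$

### 5.2. The recursion

If $\lambda\notin P(\mathfrak g_0)$, then $\lambda\notin P(\mathfrak g)$. So assume $\lambda\in P(\mathfrak g_0)$.

First *reduce*: divide $\mathfrak g$ by the largest ideal on which $\lambda$ vanishes, and replace $\mathfrak h$ by its image. By Lemma 5.1 this does not change the problem. Now $\lambda$ is injective on the centre $\mathfrak z$. If $\mathfrak g=\mathfrak z$, stop: $\lambda\in P(\mathfrak g)$ and $X_{\mathfrak g}(\lambda)=1$.

Otherwise choose any minimal ideal $\mathfrak k/\mathfrak z$ of $\mathfrak g/\mathfrak z$. Define a full subalgebra $\mathfrak g'$ and a factor $F$ by the first rule that applies.

1. If $[\mathfrak g_0,\mathfrak g_1]\ne\mathfrak g_1$, take $\mathfrak g'_1=[\mathfrak g_0,\mathfrak g_1]$ and $F=1$.
2. If $\mathfrak k$ is abelian, take $\mathfrak g'_1=\{x\in\mathfrak g_1:\lambda([x,\mathfrak k_1])=0\}$ and $F=\Phi(\mathfrak g/\mathfrak g')$.
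3. If $\mathfrak k/\mathfrak z$ is abelian, take $\mathfrak g'$ as in rule 2 and $F=\Psi(\mathfrak k_1)$.
4. If $\mathfrak k/\mathfrak z$ is not simple, take $\mathfrak g'$ to be the normalizer of $\mathrm{rad}\,\mathfrak k$ and $F=\Phi(\mathfrak g/\mathfrak g')$.
5. If $\mathfrak g_1$ acts on $\mathfrak s=\mathfrak k/\mathfrak z$ by inner derivations, take $\mathfrak g'_1=\{x\in\mathfrak g_1:[x,\mathfrak k]=0\}$ and $F=X_{\mathfrak k+\mathfrak h}(\lambda)$.
6. Otherwise take $\mathfrak g'=\mathfrak g$ and $F=X_{\mathfrak k+\mathfrak h}(\lambda)$.

Rules 5 and 6 require $\lambda\in P(\mathfrak k+\mathfrak h)$. If this fails, then $\lambda\notin P(\mathfrak g)$ by restriction, and we stop. In these two rules $\mathfrak k$ is quasisimple. Adding $\mathfrak h$ only refines the weights, as in passing from $\mathfrak{sl}(n|n)$ to $\mathfrak{gl}(n|n)$.

**Theorem B.** *Put $\lambda'=\lambda+b(F)$. Then $\lambda\in P(\mathfrak g)$ if and only if $\lambda'\in P(\mathfrak g')$, and in that case*
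$$X_{\mathfrak g}(\lambda)=F\cdot X_{\mathfrak g'}(\lambda').$$
*In rules 5 and 6, $L_{\mathfrak k+\mathfrak h}(\lambda)$ is simple over $\mathfrak k$. The recursion $(\mathfrak g,\lambda)\mapsto(\mathfrak g',\lambda')$ stops after at most $\dim\mathfrak g$ steps, and so gives formula (1).*

For example, take $\mathfrak g=\mathfrak q(2)$ and $\lambda_1+\lambda_2\ne0$. Rules 1 and 3 lead to $\mathfrak{gl}_2$, with $F=1+e^{-\alpha}$. So $\lambda\in P(\mathfrak g)$ exactly when $\lambda_1-\lambda_2\in\mathbb Z_{>0}$, and then $\dim L(\lambda)=4(\lambda_1-\lambda_2)$.

### 5.3. Proof of Theorem B

The ideal $[\mathfrak g_0,\mathrm{rad}\,\mathfrak g_0]$ acts nilpotently on every $\mathfrak g_0$-module. Hence
$$\lambda\text{ and all weights of }\mathfrak g\text{ vanish on }[\mathfrak g_0,\mathrm{rad}\,\mathfrak g_0]. \tag{5}$$
In rules 2 and 3 this gives $\lambda([\mathfrak g_0,\mathfrak k_0])=0$, so $\mathfrak g_1'$ is $\mathfrak g_0$-stable. Also $\mathfrak g'\ne\mathfrak g$, since otherwise $\lambda$ would vanish on the nonzero ideal $[\mathfrak g,\mathfrak k]$. In rule 4, $\mathfrak g'$ is full because even derivations preserve the radical, and it is proper by minimality.

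We will establish
$$\mathrm{ch}\,V=c\,F^\circ\,\mathrm{ch}\,M,\qquad c>0, \tag{6}$$
in two situations:

- *Down:* given $V=L_{\mathfrak g}(\lambda)$, for some simple $\mathfrak g'$-module $M$.
- *Up:* given $M=L_{\mathfrak g'}(\lambda')$, for some $\mathfrak g$-module $V$.

The leading term of $F$ is $1$. Comparing leading terms in (6) therefore proves both the equivalence and the formula.

**Rule 1.** The subalgebra $\mathfrak g'$ is an ideal. Going down, take the unique composition factor of $V|_{\mathfrak g'}$. Going up, take $\mathrm{Ind}\,M$, and note that $\mathfrak h$ acts trivially on $\mathfrak g/\mathfrak g'$.

**Rules 2 and 4.** Since $\mathfrak g/\mathfrak g'$ is purely odd, $\delta=\frac12\mathrm{tr}_{\mathfrak g/\mathfrak g'}$ is a character of $\mathfrak g'$. By PBW, (6) holds for $V=\mathrm{Ind}_{\mathfrak g'}^{\mathfrak g}(M\otimes\mathbb C_{-\delta})$ and any $M$. This settles the upward direction.

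Going down, $V$ is faithful by Lemma 5.1, and it is induced from $\mathfrak g'$ by Proposition 3.1. Indeed, in rule 2 we have $\theta=\lambda$ on $\mathfrak k$ by (2), so (a) applies. In rule 4, case (d) is excluded because rule 1 does not apply, so (c) holds.

**The module $\Sigma$.** For each of rules 3, 5 and 6 we construct a simple $\mathfrak k$-module $(\sigma,\Sigma)$ whose annihilator in $U(\mathfrak k)$ is $\mathfrak g_0$-stable. Put $B=\sigma(U(\mathfrak k))$. By (S), each $x\in\mathfrak g_0$ then acts on $B$ as $\mathrm{ad}\,\gamma(x)$ for a unique even traceless $\gamma(x)\in B$. Uniqueness makes $\gamma$ a homomorphism. We will also check:

(i) $\Sigma$ is the $\mathfrak k$-composition factor of $L_{\mathfrak g}(\lambda)$ whenever $\lambda\in P(\mathfrak g)$;

(ii) the character of $\Sigma$ under $\gamma|_{\mathfrak h}$ is a positive multiple of $F^\circ$;

(iii) $\sigma-\gamma=\lambda'$ on $\mathfrak k_0$.

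*In rule 3*, the proof of Proposition 3.1(b), with $\lambda$ in place of $\theta$, shows that $\mathfrak k_0=\mathfrak z$ and that $\lambda([\cdot,\cdot])$ is nondegenerate on $\mathfrak k_1$. Take $\Sigma=S(\mathfrak k_1)$, with $\mathfrak z$ acting by $\lambda$. Stability, (i) and (iii) are immediate, and (ii) is (4).

*In rules 5 and 6*, take $\Sigma=L_{\mathfrak k+\mathfrak h}(\lambda)$. Lemma 2.1 for $\mathfrak k+\mathfrak h$ shows that $B$ is simple, so $\gamma$ is defined on $\mathfrak k_0+\mathfrak h$. The algebra generated by $\mathfrak k+\mathfrak h$ is $B\otimes B'$. The simple algebra $B'$ is generated by the image of the nilpotent Lie algebra $\mathfrak h$ under the homomorphism $h\mapsto h-\gamma(h)$. By Lie's theorem, $B'=\mathbb C$.

Thus $\Sigma$ is simple over $\mathfrak k$, and (i) follows by restricting $L_{\mathfrak g}(\lambda)$ to $\mathfrak k+\mathfrak h$. Moreover, the action of $\mathfrak k_0+\mathfrak h$ differs from $\gamma$ by its normalized trace. That trace vanishes on nonzero weight spaces, and on $\mathfrak h$ it equals $b(\mathrm{ch}\,\Sigma)=\lambda'$. This gives (ii) and (iii).

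For stability, let $\mathfrak u=[\mathfrak g_0,\mathrm{rad}\,\mathfrak k_0]$. It is spanned by $\mathfrak u\cap\mathfrak h$ and by vectors of nonzero weight. By (5), all of these act nilpotently on $\Sigma$. Since $\mathrm{rad}\,\mathfrak k_0$ acts by scalars on each $\mathfrak k_0$-composition factor of $\Sigma$, the ideal $\mathfrak u$ kills these factors.

For $x\in\mathfrak g_0$, the automorphism $\exp(t\,\mathrm{ad}\,x)$ therefore fixes the scalars by which the radical acts. It is also inner on $\mathfrak k_0/\mathrm{rad}\,\mathfrak k_0$. So it fixes the class of every $\mathfrak k_0$-composition factor. Simple $\mathfrak k$-modules are determined by their highest weights, so it fixes the class of $\Sigma$, and hence its annihilator. Differentiating proves stability.

**Rules 3 and 5.** In both cases
$$\mathfrak g=\mathfrak k+\mathfrak g',\qquad\mathfrak k\cap\mathfrak g'=\mathfrak k_0,\qquad[\mathfrak g_1',\mathfrak k]=0.$$
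In rule 5 this uses that an element acting trivially on $\mathfrak s$ centralizes $[\mathfrak k,\mathfrak k]+\mathfrak z=\mathfrak k$. Extend $\gamma$ by zero on $\mathfrak g'_1$. It remains a homomorphism, because $[\mathfrak g_1',\mathfrak g_1']$ centralizes $\mathfrak k$.

*Down.* The annihilator of $\Sigma$ is $\mathfrak g$-stable. By (i) and Lemma 2.1, $\mathfrak k$ generates a copy of $B$ on $V$, so $\mathfrak g$ generates $B\otimes B'$. The map $x\mapsto x-\gamma(x)$ is a homomorphism $\mathfrak g'\to B'$ whose image generates $B'$. Let $M$ be the simple $B'$-module. Then $\Sigma\otimes M$ is a sum of copies of $V$, and (ii) gives (6).

*Up.* On the ideal $[\mathfrak g',\mathfrak k_0]=[\mathfrak g_0,\mathfrak k_0]$ of $\mathfrak g'$, the map $\sigma$ is traceless. So $\lambda'$ vanishes there by (iii). By Lemma 5.1, $\mathfrak k_0$ acts centrally on $M$, hence by the scalars $\lambda'$.

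Let $y\in\mathfrak k$ act on $\Sigma\otimes M$ by $\sigma(y)\otimes1$, and let $x\in\mathfrak g'$ act by $\gamma(x)\otimes1+1\otimes x$. These agree on $\mathfrak k_0$ by (iii). Since $[\gamma(x),\sigma(y)]=\sigma([x,y])$, they define a $\mathfrak g$-module, and it satisfies (6).

**Rule 6.** Here $[\mathfrak g_0,\mathfrak g_1]=\mathfrak g_1$, and $\mathfrak g$ induces an odd outer derivation of $\mathfrak s$. By (D), $\mathfrak s=H(n)$ with $n\ge5$ odd, and $\mathfrak g$ maps onto $\mathfrak d=\mathrm{Der}\,\mathfrak s$.

A preimage of $E$ grades $\mathfrak k$, with $\mathfrak k(0)=\mathfrak z\oplus\mathfrak{so}_n$. The module $\mathbb C^n\otimes\Lambda^3\mathbb C^n$ has no invariants, so $[\mathfrak k(-1),\mathfrak k(1)]\subset\mathfrak{so}_n$. Hence $\mathfrak k=\mathfrak z\oplus[\mathfrak k,\mathfrak k]$, and we identify $[\mathfrak k,\mathfrak k]$ with $\mathfrak s$.

By stability, $\Sigma$ is a module over $\mathfrak e=\mathfrak s\oplus\mathbb CE$. It is graded by the eigenspaces of $E$, since their sum is a submodule. Its top component $N$, which we place in degree $0$, is a simple $\mathfrak{so}_n$-module. In particular $N$ has a single parity, so $B=\mathrm{End}\,\Sigma$.

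*Claim: $\Sigma$ extends to $\mathfrak d$.* We may assume that $\mathfrak s$ acts nontrivially, hence faithfully. Put
$$K=\mathrm{Ind}_{\mathfrak d(\ge0)}^{\mathfrak d}N=\Lambda(\mathfrak s(-1))\otimes N .$$
As an $\mathfrak e$-module, $K$ has a unique maximal submodule, with quotient $\Sigma$. The same is true of a simple $\mathfrak d$-quotient $\widetilde\Sigma$ of $K$. Apply Lemma 2.1 to the algebra generated by $\mathfrak s$ on $\widetilde\Sigma$. The normalizer $\mathfrak p$ is $\mathfrak d$ or $\mathfrak e$.

If $\mathfrak p=\mathfrak d$, then $\widetilde\Sigma$ is semisimple over $\mathfrak s$. Taking degree-zero components of projections shows that it is semisimple over $\mathfrak e$. So $\widetilde\Sigma=\Sigma$, as required.

Suppose $\mathfrak p=\mathfrak e$. Then $\widetilde\Sigma=W\oplus DW$, and $\widetilde\Sigma/W\cong\Sigma$ is a shift of $W$. Writing $p_Y=\sum_j\dim Y(-j)\,q^j$, we get
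$$p_{\widetilde\Sigma}=(1+q^{n-2})\,p_\Sigma.$$
Faithfulness gives $\deg p_\Sigma\ge n-3$, so $\deg p_{\widetilde\Sigma}\ge2n-5\ge n$. Every nonzero submodule of $K$ contains its bottom component $\Lambda^n(\mathfrak s(-1))\otimes N$, so $\widetilde\Sigma=K$. But $1+q^{n-2}$ does not divide $p_K=(1+q)^n\dim N$. This contradiction proves the claim.

The Lie algebra $\mathfrak s_0$ is perfect. After twisting by a character of $\mathfrak d$, we may therefore assume that $\mathfrak d_0$ acts tracelessly on $\Sigma$. Pulling back extends $\gamma$ to a homomorphism $\mathfrak g\to B$ implementing the adjoint action. The downward argument for rules 3 and 5 now applies with $\mathfrak g'=\mathfrak g$. Going up, take the tensor product of the $\mathfrak g$-modules $(\gamma,\Sigma)$ and $M$.

**Termination.** We have $\mathfrak g'\ne\mathfrak g$ except in rule 6 and in rule 5 with $\mathfrak s$ even. In these two cases the even part of $[\mathfrak k,\mathfrak k]$ is $[\mathfrak k_0,\mathfrak k_0]$, on which $\lambda'$ vanishes by (iii). So the next reduction lowers the dimension. ∎

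## 6. Equivariant map superalgebras

The steps of the recursion inside a nilpotent ideal can be combined into one formula.

**Proposition 6.1.** *Let $\mathfrak n$ be a nilpotent ideal of $\mathfrak g$. Let $\theta$ be a character of $\mathfrak g_0$, extended by zero on $\mathfrak g_1$, and suppose $\lambda=\theta$ on $\mathfrak n$. Use the form $\beta=\theta([\cdot,\cdot])$ on $\mathfrak g_1$, and write $\overline E=E/(E\cap E^\perp)$ for $E\subset\mathfrak g_1$. Then the equivalence and the formula of Theorem B hold with*
$$\mathfrak g'=\mathfrak g_0\oplus\mathfrak n_1^\perp,\qquad F=\Psi(\overline{\mathfrak g_1})\big/\Psi\bigl(\overline{\mathfrak n_1^\perp}\bigr).$$
*Moreover $\mathfrak n\cap\mathfrak g'$ acts on $L_{\mathfrak g'}(\lambda')$ by the scalars $\theta$.*

By (2), every $\lambda\in P(\mathfrak g)$ admits such a $\theta$.

*Proof.* We construct a decreasing sequence of full subalgebras $\mathfrak e=\mathfrak g_0\oplus E$, with $E\supset\mathfrak n_1^\perp$, and weights $\mu$, starting from $(\mathfrak g,\lambda)$. All weights of $\mathfrak g$ vanish on $\mathfrak n$, so $\mu=\theta$ on $\mathfrak n$ throughout.

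Suppose $\beta(E,E\cap\mathfrak n)\ne0$. Then the image of $\mathfrak e\cap\mathfrak n$ in the reduction of $(\mathfrak e,\mu)$ is not central. Choose $\mathfrak k$ inside this image plus the centre, and apply rule 2 or 3. The proofs for these rules used only $\mu([\mathfrak g_0,\mathfrak k_0])=0$, which holds here. They did not use the failure of rule 1.

Let $Y\subset E\cap\mathfrak n$ be the preimage of $\mathfrak k_1$, and let $Y'$ be its image in $\overline E$. The new odd part is $E'=E\cap Y^\perp$.

- In rule 2, $Y'$ is isotropic, $E/E'\cong Y'^*$ and $\overline{E'}=Y'^\perp/Y'$.
- In rule 3, $Y'\cong\mathfrak k_1$ and $\overline E=Y'\oplus\overline{E'}$.

In both cases the factor is $\Psi(\overline E)/\Psi(\overline{E'})$, so the product of the factors telescopes.

Eventually $\beta(E,E\cap\mathfrak n)=0$. Then
$$E\subset(\mathfrak n_1\cap\mathfrak n_1^\perp)^\perp=\mathfrak n_1+\mathfrak n_1^\perp.$$
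So $E=\mathfrak n_1^\perp+(E\cap\mathfrak n)$ and $\overline E\cong\overline{\mathfrak n_1^\perp}$. Finally, $\mathfrak j=\mathfrak e\cap\mathfrak n\cap\ker\theta$ is an ideal of $\mathfrak e$ containing $[\mathfrak e,\mathfrak e\cap\mathfrak n]$. It satisfies $\mu(\mathfrak j)=0$ and $\mathfrak e=\mathfrak g'+\mathfrak j$. Lemma 5.1 finishes the proof. ∎

Let a finite group $\Gamma$ act on a finite-dimensional Lie superalgebra $\mathfrak g$ and on a finitely generated commutative unital algebra $A$. Put $\mathfrak L=(\mathfrak g\otimes A)^\Gamma$. For a maximal ideal $\mathfrak m$ with stabilizer $\Gamma_{\mathfrak m}$, put
$$\mathfrak L_{\mathfrak m,k}=(\mathfrak g\otimes A/\mathfrak m^k)^{\Gamma_{\mathfrak m}}=\mathfrak g^{\Gamma_{\mathfrak m}}\ltimes\mathfrak n,\qquad\mathfrak n=(\mathfrak g\otimes\mathfrak m/\mathfrak m^k)^{\Gamma_{\mathfrak m}}.$$

**Theorem C.** *(1) After a twist by a one-dimensional module, every simple $\mathfrak L$-module is a simple summand of a tensor product of simple $\mathfrak L_{\mathfrak m_i,k}$-modules, with the $\mathfrak m_i$ in distinct orbits. Proposition 6.1 describes these local modules and their characters in terms of central extensions of full subalgebras of $\mathfrak g^{\Gamma_{\mathfrak m_i}}$.*

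*(2) Let $\mathfrak g$ be classical simple, $\mathfrak{sl}(n|n)$ or $\mathfrak q(n)$, and let $\mathfrak t$ be the centre of $\mathfrak g_0$. Suppose that $\Gamma_{\mathfrak m}=1$, or that $\mathfrak m$ is a smooth point of a curve and $\Gamma_{\mathfrak m}$ acts faithfully on its tangent line. Then the simple $\mathfrak L_{\mathfrak m,k}$-modules are, without repetition:*

- *the simple $\mathfrak g^{\Gamma_{\mathfrak m}}$-modules;*
- *modules $V(\Theta,N)$, where $\Theta$ is a nonzero $\Gamma_{\mathfrak m}$-invariant functional on $\mathfrak t\otimes\mathfrak m/\mathfrak m^k$ and $N$ is a simple $\mathfrak g_0^{\Gamma_{\mathfrak m}}$-module.*

*Let $I_\Theta\subset\mathfrak m$ be the largest ideal with $\Theta(\mathfrak t\otimes I_\Theta)=0$. As characters of $\mathfrak g_0^{\Gamma_{\mathfrak m}}$,*
$$\mathrm{ch}\,V(\Theta,N)=\mathrm{ch}\,S\bigl((\mathfrak g_1\otimes A/I_\Theta)^{\Gamma_{\mathfrak m}}\bigr)\cdot\mathrm{ch}\,N .$$

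*Proof.* (1) The algebra $\mathfrak L$ is a finitely generated module over the Noetherian ring $A^\Gamma$. The elements acting by scalars on a simple module $V$ form the set $Z=\{x:[x,\mathfrak L]V=0\}$. This is an $A^\Gamma$-submodule, since $[ax,y]=[x,ay]$. So $I\mathfrak L\subset Z$ for an ideal $I\subset A^\Gamma$ of finite codimension, and $I[\mathfrak L,\mathfrak L]$ kills $V$.

By Artin–Rees, $I^j\mathfrak L\cap[\mathfrak L,\mathfrak L]\subset I[\mathfrak L,\mathfrak L]$ for large $j$. Hence the scalar action of $I^j\mathfrak L$ extends to a character of $\mathfrak L$. After twisting, $V$ is killed by $I^j\mathfrak L=(\mathfrak g\otimes I^jA)^\Gamma$. By the Chinese remainder theorem, the action factors through a quotient $\bigoplus_i\mathfrak L_{\mathfrak m_i,k}$. Now apply (S).

(2) Write $\mathfrak l=\mathfrak L_{\mathfrak m,k}$ and $\mathfrak g_0=\mathfrak s\oplus\mathfrak t$, with $\mathfrak s$ semisimple. For the listed algebras $\dim\mathfrak t\le1$. When $\mathfrak t\ne0$, the $\mathfrak t$-component $\kappa$ of the bracket on $\mathfrak g_1$ is nondegenerate.

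We first show that $(\mathfrak s\otimes\mathfrak m/\mathfrak m^k)^{\Gamma_{\mathfrak m}}\subset[\mathfrak l_0,\mathfrak l_0]$. This is clear if $\Gamma_{\mathfrak m}=1$. In the curve case, $(\mathfrak s\otimes A/\mathfrak m^k)^{\Gamma_{\mathfrak m}}=\bigoplus_{0\le j<k}\mathfrak s[j]t^j$ for a cyclic grading of $\mathfrak s$. It suffices to prove
$$\mathfrak s[d]=\sum_{0\le i<d}\bigl[\mathfrak s[i],\mathfrak s[d-i]\bigr]\qquad(d\ge1).$$
Let $y\in\mathfrak s[-d]$ be Killing-orthogonal to the right side. Then $y$ centralizes $\mathfrak s[i]$ for $0\le i<d$. The Fitting component on which $\mathrm{ad}\,y$ is invertible vanishes in these degrees, and its graded dimension is $d$-periodic. So this component is zero, and $y$ is nilpotent. By Jacobson–Morozov, $[h,y]=2y$ for some $h$, which we may project to $\mathfrak s[0]$. Hence $y=0$, as required.

It follows that the normalized trace of a simple $\mathfrak l$-module restricts on $\mathfrak n$ to an invariant functional $\Theta$ on $\mathfrak t\otimes\mathfrak m/\mathfrak m^k$. If $\Theta=0$, then $\mathfrak n$ acts by zero, by (2) and (E).

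Let $\Theta\ne0$. Identify $\mathfrak t$ with $\mathbb C$ and put $\Theta(1)=0$. This defines a character $\theta$ of $\mathfrak l_0$. Its form $\beta$ is the restriction of
$$(x\otimes a,\ y\otimes b)\mapsto\kappa(x,y)\,\Theta(ab).$$
The ideal $\{a:\Theta(a\mathfrak m)=0\}$ of $A/\mathfrak m^k$ is proper, so it lies in $\mathfrak m/\mathfrak m^k$. Taking invariants commutes with orthogonal complements, by averaging. Therefore
$$\mathfrak n_1^\perp\subset\mathfrak n_1,\qquad \overline{\mathfrak l_1}=Q:=(\mathfrak g_1\otimes A/I_\Theta)^{\Gamma_{\mathfrak m}}.$$

In Proposition 6.1 we thus have $F=\Psi(Q)$. The simple $\mathfrak l'$-modules on which $\mathfrak n\cap\mathfrak l'$ acts by $\theta$ are exactly the modules $N\otimes\mathbb C_\theta$. This gives the classification, and the character up to a constant.

Finally, the forms $\lambda([\cdot,\cdot])$ and $\beta$ agree when one argument lies in $\mathfrak n_1$. Since $\mathfrak n_1^\perp\subset\mathfrak n_1$, they have the same radical. So $d(\lambda)=2^{\lceil\dim Q^0/2\rceil}$, which is the constant in (4). ∎

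For $\Gamma=1$ and $\mathfrak g=\mathfrak{sl}(m|n)$ or $\mathfrak{osp}(2|2n)$, the spinor factor is, up to a twist, the exterior algebra on the negative odd part of $\mathfrak g\otimes A/I_\Theta$. This recovers the characters of the Kac-like modules of [CM2].
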